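\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[The Strichartz constant for orthonormal functions]{The Strichartz constant for orthonormal functions is semi-classical up to a universal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the optimal constant in the trace form of the Strichartz inequality for orthonormal functions lies between its semi-classical value and four times this value. This holds in every dimension $d$ and for all exponents $1+2/d\leq q<(d+1)/(d-1)$. It follows that the optimal Strichartz constant is asymptotically semi-classical as $d\to\infty$, uniformly in $1<q<(d+1)/(d-1)$. The proof rests on a reversed Hardy--Littlewood--Sobolev inequality for operator-valued functions, of which we also give a version with the sharp constant. As an application, we bound the wave operator in Schatten spaces linearly in the potential, whatever its size.
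\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inequality for $N$ orthonormal functions usually has a classical counterpart in phase space, which emerges as $N\to\infty$ and bounds its constant from below. One wants to know how much quantum mechanics can add to this semi-classical constant. For the Lieb--Thirring inequality~\cite{LT}, this question has driven the subject for fifty years. Building on~\cite{LW}, Hundertmark, Laptev and Weidl~\cite{HLW} proved that the constant for the sum of the eigenvalues is at most twice the semi-classical one, in every dimension. Read and Schulz~\cite{RS} have lowered this factor to $2/\sqrt3$, and a recent preprint~\cite{CDL} removes it in high dimensions.

The Strichartz inequality for orthonormal functions is the dynamical analogue of the Lieb--Thirring inequality. It was discovered by Frank, Lewin, Lieb and Seiringer~\cite{FLLS} and extended by Frank and Sabin~\cite{FS}. Its range of validity is now completely understood~\cite{HT,GHT}. Much less is known about its constant, for which there is again a one-particle and a semi-classical candidate~\cite{Frank}. We know of no published bound that compares it with the semi-classical constant uniformly in the dimension.

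In this article we prove such a bound, which is the analogue of the theorem of Hundertmark, Laptev and Weidl. We do not decide whether the two constants are equal. Section~\ref{sec:sharp} contains a sharp inequality and explains what separates it from that statement.

\section{The optimal constant and its dual form}

\subsection{Comparison with the semi-classical constant}
Let $d\geq1$ and
\begin{equation}\label{eq:range}
1<q<\frac{d+1}{d-1},\qquad \frac2p+\frac dq=d.
\end{equation}
We call $C_{d,q}$ the smallest constant such that
\begin{equation}\label{eq:Strichartz}
\Big\|\sum_j n_j|e^{it\Delta}u_j|^2\Big\|_{L^p_t(\R,L^q_x(\R^d))}\leq C_{d,q}\Big(\sum_j|n_j|^{\frac{2q}{q+1}}\Big)^{\frac{q+1}{2q}}
\end{equation}
for all orthonormal systems $(u_j)$ in $L^2(\R^d)$ and all $(n_j)\subset\C$. We write $m=q'$ for the exponent dual to $q$, so that $m>(d+1)/2$. All our constants are expressed through the function
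$$\beta(s):=\frac1\pi\int_0^\pi(\sin\theta)^{s-1}\,d\theta=\frac{\Gamma(s/2)}{\sqrt\pi\;\Gamma((s+1)/2)},$$
continued meromorphically from $\re s>0$. The semi-classical constants are
\begin{equation}\label{eq:classical}
L^\cl_{d,m}:=4^{-d}\,\frac{\beta(2m-d-1)}{\beta(2m-1)},\qquad C^\cl_{d,q}:=\big(L^\cl_{d,m}\big)^{\frac1{2m}}.
\end{equation}

\begin{theorem}[The optimal constant]\label{thm:main}
Assume~\eqref{eq:range}. If $q\geq1+2/d$, then
$$\boxed{C^\cl_{d,q}\leq C_{d,q}\leq 4^{\frac1{2q'}}\,C^\cl_{d,q}.}$$
If $q<1+2/d$, the same holds with $6\sqrt{d+1}$ in place of $4$. In particular, $C_{d,q}/C^\cl_{d,q}\to1$ as $d\to\infty$, uniformly in $q$.
\end{theorem}

For instance, $C_{d,1+2/d}\to1/4$ as $d\to\infty$. In three dimensions the proof gives $0.516<C_{3,5/3}<0.572$.

\subsection{Dual formulation}
By duality~\cite[Sec.~2.3]{FLLS}, $L_{d,m}:=C_{d,q}^{2m}$ is the best constant in
\begin{equation}\label{eq:dual}
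\tr\Big(\int_\R e^{-it\Delta}V(t,x)e^{it\Delta}\,dt\Big)^{2m}\leq L_{d,m}\norm{V}_{L^{p'}_tL^m_x}^{2m},\qquad V\geq0.
\end{equation}
The left side is a sum over states, as in the Lieb--Thirring inequality. A bound that is uniform in $d$ is much stronger in this form than in~\eqref{eq:Strichartz}, since the constant is raised to the power $2m>d+1$.

\begin{theorem}[The optimal constant, dual version]\label{thm:dual}
For all $d\geq1$ and $(d+1)/2<m\leq1+d/2$,
$$\boxed{L^\cl_{d,m}\leq L_{d,m}\leq R_m\,L^\cl_{d,m},}$$
where $R_m$ depends only on $m$ and satisfies
\begin{equation}\label{eq:R}
R_m\leq\min\Big\{4,\ \frac{\sqrt{13}}3\,\frac{\beta(2m-1)}{\beta(m)^2}\Big\},\qquad\limsup_{m\to\infty}R_m\leq2\sqrt{\frac\pi3}<2.05.
\end{equation}
\end{theorem}

\begin{remark}
The inequality~\eqref{eq:dual} fails at $m=(d+1)/2$, see~\cite[Prop.~2]{FLLS}. Since $\beta(s)\sim2/(\pi s)$ as $s\to0$, Theorem~\ref{thm:dual} shows that $L_{d,m}$ diverges there exactly like $(2m-d-1)^{-1}$.
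\end{remark}

\subsection{A reversed Hardy--Littlewood--Sobolev inequality for operators}
The Schr\"odinger equation enters our proof only through correlations between two times. Let $(A_t)_{t\in\R}$ be a weakly measurable family of non-negative operators on a separable Hilbert space, uniformly bounded and of compact support in $t$. For $m>1$ we set
$$\cQ_m(A):=\frac{\pi^{2m-2}}{\beta(2m-1)}\iint_{\R^2}|t-t'|^{2m-2}\,\big\|A_t^{m/2}A_{t'}^{m/2}\big\|_{\gS^2}^2\,dt\,dt',$$
where $\gS^r$ denotes the Schatten space of order $r$. For scalar functions, the sharp reversed Hardy--Littlewood--Sobolev inequality~\cite{DZ} states that $(\int A_t\,dt)^{2m}\leq\cQ_m(A)$. Non-commutativity costs at most a factor of four, however large $m$ is.

\begin{theorem}[Reversed inequality for operators]\label{thm:HLS}
For every $m>1$ there is a constant $R_m$ satisfying~\eqref{eq:R} such that, for all families as above,
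\begin{equation}\label{eq:HLS}
\boxed{\tr\Big(\int_\R A_t\,dt\Big)^{2m}\leq R_m\,\cQ_m(A).}
\end{equation}
\end{theorem}

The proof starts from the analytic family $|t-t'|^{s-1}$ of the Stein--Tomas argument, which Frank and Sabin~\cite{FS} brought to Schatten spaces. With the optimal normalization of this family, that argument gives the second entry of the minimum in~\eqref{eq:R}, which grows like $\sqrt m$. The new point is that the values of the analytic function along a vertical line are the coefficients of a \emph{single} vector against an almost orthogonal system. A Bessel inequality then recovers the factor $\sqrt m$.

\subsection{A sharp version}\label{sec:sharp}
For matrices $G>0$ and $B\geq0$, recall the weighted geometric mean $G\,\#_\theta\,B:=G^{1/2}(G^{-1/2}BG^{-1/2})^\theta G^{1/2}$.

\begin{theorem}[Sharp reversed inequality]\label{thm:sharp}
Let $m>1$ and let $(A_t)$ be as above, on a finite-dimensional space. For every $G>0$,
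\begin{equation}\label{eq:sharp}
\int_\R\tr\big[G\,(G\,\#_{1/m}\,A_t^m)\big]\,dt\leq\norm{G}_{\gS^2}^{2-\frac1m}\,\cQ_m(A)^{\frac1{2m}},
\end{equation}
and the constant is optimal. In particular,~\eqref{eq:HLS} holds with $R_m=1$ if each matrix $A_t$ commutes with $\int A_{t'}\,dt'$.
\end{theorem}

In the last assertion the $A_t$ need not commute with each other. If the geometric mean in~\eqref{eq:sharp} could be replaced by the product $G^{1-1/m}A_t$, we would obtain $L_{d,m}=L^\cl_{d,m}$ in Theorem~\ref{thm:dual}. We have not been able to prove this.

\begin{remark}\label{rem:classical}
For $m\leq1+d/2$, the number $L^\cl_{d,m}$ is the best constant in the classical inequality
\begin{equation}\label{eq:kinetic}
\iint_{\R^{2d}}\Big(\int_\R V(t,x+2t\xi)\,dt\Big)^{2m}\frac{dx\,d\xi}{(2\pi)^d}\leq L^\cl_{d,m}\norm V_{L^{p'}_tL^m_x}^{2m}.
\end{equation}
This follows from the scalar case of Theorem~\ref{thm:sharp} and the computations of Section~\ref{sec:proof-main}. For $m=1+d/2$ it is due to Christ~\cite{Christ} ($d=1$) and Drouot~\cite{Drouot}. The reduction to an inequality on each line is modeled on the method of Busemann and Straus~\cite{BS} for sections of convex bodies. For $m>1+d/2$ we only claim that $L^\cl_{d,m}$ is the classical value of the trial potential~\eqref{eq:trial} below.
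\end{remark}

\section{Application: the wave operator for large potentials}

Let $V$ be real, let $U_V(t,t_0)$ be the propagator of $-\Delta+V(t,x)$, see~\cite{Yajima}, and let $\cW_V(t,t_0)=e^{i(t_0-t)\Delta}U_V(t,t_0)$. For $m\geq1+d/2$, it is proved in~\cite[Thm.~3]{FLLS} that $\cW_V-1\in\gS^{2m}$. The proof sums the Dyson series, and the resulting bound is exponential in a power of the norm of $V$. In fact, the whole series obeys the same linear estimate as its first term.

\begin{theorem}[Linear bound on the wave operator]\label{thm:wave}
Assume~\eqref{eq:range} and let $m=q'$. For all real $V\in L^{p'}_tL^m_x$ and all $t,t_0\in\R$,
$$\boxed{\norm{\cW_V(t,t_0)-1}_{\gS^{2m}}\leq c\,m\,C^\cl_{d,q}\norm V_{L^{p'}_tL^m_x},}$$
where $c$ is an absolute constant.
\end{theorem}

Thus the number of states that are changed by a fixed amount is bounded by a constant times $\|V\|^{2m}$, in the spirit of the Cwikel--Lieb--Rozenblum inequality. The theorem is a short consequence of~\eqref{eq:dual}, of unitarity, and of the triangular truncation theorem of Matsaev, Gohberg and Krein~\cite{GK}.

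\section{Proofs}

\subsection{Preliminaries}
Throughout, $b:=2/\pi$ and $d\lambda(t):=dt/\pi$. We have $\beta(1)=1$ and
\begin{equation}\label{eq:recursion}
\beta(s)\beta(s+1)=b/s.
\end{equation}

\begin{lemma}\label{lem:beta}
For $x>1/2$ and $y\in\R$,
\begin{gather}
|\beta(iy)|^2\leq b\,|b+iy|/y^2,\label{eq:beta1}\\
|\beta(x+iy)|^2\geq\beta(x)^2\Big(1+\frac{y^2}{(x-1/2)^2}\Big)^{-1/2},\label{eq:beta2}\\
b/x\leq\beta(x)^2\leq b/(x-1/2).\label{eq:beta3}
\end{gather}
\end{lemma}

\begin{proof}
The reflection formula gives $|\beta(iy)|^2=b\coth(\pi y/2)/y$. Since $\coth^2u\leq1+u^{-2}$, this proves~\eqref{eq:beta1}.

Let $k(u)=\log(1+y^2/u^2)$. By the product formula for $\Gamma$,
$$\log\frac{\beta(x)^2}{|\beta(x+iy)|^2}=\sum_{j\geq0}\big(k(x+2j)-k(x+2j+1)\big).$$
The function $-k'(u)=2y^2/(u^3+y^2u)$ is convex on $(0,\infty)$, so its averages over concentric intervals increase with their length. Hence
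$$k(u)-k(u+1)\leq\tfrac12\big(k(u-\tfrac12)-k(u+\tfrac32)\big).$$
The sum is therefore at most $k(x-1/2)/2$, which is~\eqref{eq:beta2}.

Stirling's formula gives $|\beta(x+iy)|^2\sim b/y$ as $y\to\infty$, so~\eqref{eq:beta2} implies the upper bound in~\eqref{eq:beta3}. The lower bound follows from~\eqref{eq:recursion} and $\beta(x+1)\leq\beta(x)$.
\end{proof}

We call $f_s(t)$ a \emph{simple family} if it is a finite sum of terms $r^s\,\mathbf 1_I(t)\,M$, where $r>0$, $I$ is a bounded interval and $M$ is a matrix.

\begin{lemma}\label{lem:unitary}
For two simple families $f_s,g_s$ and $\re s>0$, let
$$\Phi(s)=\iint|t-t'|^{s-1}\tr\big(f_s(t)g_s(t')\big)\,d\lambda(t)\,d\lambda(t').$$
Then $s\Phi(s)$ and $\Phi(s)/\beta(s)$ extend holomorphically to $\re s>-1$ and are bounded on every strip $0\leq\re s\leq\ell$. For $\re s=0$,
\begin{equation}\label{eq:unitary}
\Big|\frac{\Phi(s)}{\beta(s)}\Big|^2\leq\int\norm{f_s}_{\gS^2}^2d\lambda\,\int\norm{g_s}_{\gS^2}^2d\lambda.
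\end{equation}
\end{lemma}

\begin{proof}
Integrating over rectangles, we see that $s(s+1)\Phi(s)$ is a finite linear combination of functions $r^s$ with $r>0$. Moreover $1/(s\beta(s))=\beta(s+1)/b$ is holomorphic for $\re s>-1$ and bounded for $\re s\geq0$. This proves the first assertion.

For $0<\re s<1$, convolution with $|t|^{s-1}/\beta(s)$ with respect to $d\lambda$ is the Fourier multiplier
$$\frac{2\Gamma(s)\cos(\pi s/2)}{\pi\beta(s)}\,|\xi|^{-s}=2^s\,\frac{\Gamma((1+s)/2)}{\Gamma((1-s)/2)}\,|\xi|^{-s}.$$
The Fourier transform of a step function is $O((1+|\xi|)^{-1})$, so the resulting formula for $\Phi/\beta$ remains valid for $\re s=0$. There the multiplier has modulus one, and~\eqref{eq:unitary} follows from Plancherel's theorem.
\end{proof}

Finally, we recall the Poisson inequality for a strip~\cite{Hirschman}. Let $u$ be bounded and continuous on $0\leq\re s\leq\ell$ and holomorphic inside, with $|u|\leq1$ on the imaginary axis. Then, for $0<x<\ell$,
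\begin{equation}\label{eq:Poisson}
\log|u(x+i\tau)|\leq\frac x\ell\int_\R\log|u(\ell+i\tau+iy)|\,\mu_{x,\ell}(y)\,dy,
\end{equation}
where
$$\mu_{x,\ell}(y)=\frac1{2x}\,\frac{\sin(\pi x/\ell)}{\cosh(\pi y/\ell)+\cos(\pi x/\ell)}.$$
This is an even probability density with variance $(\ell^2-x^2)/3$, as one sees by applying Poisson's formula to the harmonic functions $\re s$ and $\re s^3$.

\subsection{Proof of Theorem~\ref{thm:HLS}: the reversed inequality}\ \smallskip

\noindent\emph{Step 1. Reduction to matrices.}
Let $\Pi_n\uparrow1$ be finite-rank projections. The operators $A^{(n)}_t=(A_t^{m/2}\Pi_nA_t^{m/2})^{1/m}$ increase strongly to $A_t$, and $(A_t^{(n)})^m\leq A_t^m$ gives $\cQ_m(A^{(n)})\leq\cQ_m(A)$. By monotone convergence we may thus assume that the ranks of the $A_t$ are uniformly bounded. Such a family is an almost everywhere limit in $\gS^1$ of step functions with uniformly bounded ranks, norms and supports. Both sides of~\eqref{eq:HLS} pass to the limit by dominated convergence.

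We may therefore assume that $A$ is a non-zero step function with values in the matrices. We restrict it to the range of
$$D:=\int A_t\,d\lambda(t),$$
so that $D>0$, and we normalize $\tr D^{2m}=1$. Powers of $A_t$ with exponents of positive real part are zero on its kernel. In the Hilbert space $L^2(d\lambda\otimes d\lambda;\gS^2)$, consider
$$F(t,t'):=|t-t'|^{m-1}A_t^{m/2}A_{t'}^{m/2}.$$
The inequality~\eqref{eq:HLS} now reads
\begin{equation}\label{eq:goal}
\norm F^2\geq\beta(2m-1)/R_m.
\end{equation}

\smallskip
\noindent\emph{Step 2. A lower bound on a vertical line.}
With $a=(s+1)/2$, define
$$\Phi(s):=\iint|t-t'|^{s-1}\tr\big(D^{m-a}A_t^a\,A_{t'}^aD^{m-a}\big)\,d\lambda\,d\lambda.$$
Then $\Phi(1)=\tr D^{2m}=1$. When $\re s=0$ we have
\begin{equation}\label{eq:leftnorm}
\norm{D^{m-a}A_t^a}_{\gS^2}^2=\norm{A_t^aD^{m-a}}_{\gS^2}^2=\tr\big(D^{2m-1}A_t\big),
\end{equation}
whose integral is $1$. Lemma~\ref{lem:unitary} gives $|\Phi/\beta|\leq1$ on the imaginary axis.

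Fix $0<\sigma\leq1$ such that
$$\ell:=m-\frac{1-\sigma}2>1,$$
and let $\mu=\mu_{1,\ell}$. Applying~\eqref{eq:Poisson} to $\Phi/\beta$ at the point $1$, we get
$$\int\log|\Phi(\ell+iy)|^2\mu(y)\,dy\geq\int\log|\beta(\ell+iy)|^2\mu(y)\,dy.$$
We insert~\eqref{eq:beta2} and use Jensen's inequality on both sides. This gives
\begin{equation}\label{eq:lower}
\int|\Phi(\ell+iy)|^2\mu(y)\,dy\geq\frac{\beta(\ell)^2}{\kappa},\qquad\kappa:=\Big(1+\frac{\ell^2-1}{3(\ell-1/2)^2}\Big)^{1/2}.
\end{equation}
We have $\kappa\leq\sqrt{13}/3$, because $4(\ell-1/2)^2-3(\ell^2-1)=(\ell-2)^2$. Also, $\kappa\to2/\sqrt3$ as $\ell\to\infty$.

\smallskip
\noindent\emph{Step 3. Bessel's inequality.}
For $y\in\R$ let $c=(1+\sigma)/4+iy/2$ and
$$E_y(t,t'):=|t-t'|^{2c-1}A_{t'}^c\,D^{m-2c}A_t^c.$$
At $s=\ell+iy$ we have $a=m/2+c$ and $s-1=(m-1)+(2c-1)$. By cyclicity of the trace,
$$\Phi(\ell+iy)=\iint\tr(F\,E_y)\,d\lambda\,d\lambda.$$
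The Schur test for the Gram kernel $\mathcal G(y,y'):=\iint\tr(E_yE_{y'}^*)\,d\lambda\,d\lambda$ on $L^2(\mu\,dy)$ therefore yields
$$\int|\Phi(\ell+iy)|^2\mu(y)\,dy\leq\Lambda\norm F^2,\qquad\Lambda:=\sup_y\int|\mathcal G(y,y')|\,\mu(y')\,dy'.$$
Together with~\eqref{eq:lower} and~\eqref{eq:beta3}, this shows that
\begin{equation}\label{eq:ratio}
\frac{\beta(2m-1)}{\norm F^2}\leq\kappa\,\Lambda\,\frac{\beta(2m-1)}{\beta(\ell)^2}\leq\kappa\,\Lambda\,\frac{\sqrt\pi\,\ell}{\sqrt{4m-3}}.
\end{equation}

\smallskip
\noindent\emph{Step 4. Almost orthogonality.}
The Gram kernel belongs to a second analytic family. For $\eta\in\R$, and again with $a=(s+1)/2$, let
$$\Theta_\eta(s):=\iint|t-t'|^{s-1}\tr\big(A_{t'}^aD^{m-a-i\eta}\,A_t^aD^{m-a+i\eta}\big)\,d\lambda\,d\lambda.$$
Multiplying out $E_yE_{y'}^*$, we find
\begin{equation}\label{eq:Gram}
\mathcal G(y,y')=\Theta_{(y+y')/2}\big(\sigma+i(y-y')\big).
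\end{equation}

Let $\re s=1$, and put $X_\pm=D^{m-a\pm i\eta}$. The trace in $\Theta_\eta(s)$ is bounded in modulus by
$$\big\|A_{t'}^{1/2}X_-A_t^{1/2}\big\|_{\gS^2}\,\big\|A_t^{1/2}X_+A_{t'}^{1/2}\big\|_{\gS^2}.$$
The square of each factor has integral $\tr(DX_\pm DX_\pm^*)=1$. Hence
\begin{equation}\label{eq:Theta-right}
|\Theta_\eta(1+i\tau)|\leq1.
\end{equation}
For $\re s=0$, Lemma~\ref{lem:unitary},~\eqref{eq:leftnorm} and~\eqref{eq:beta1} give
$$|\Theta_\eta(i\tau)|\leq|\beta(i\tau)|\leq|h(i\tau)|,\qquad h(s):=\frac{\sqrt{b(b+s)}}{s}.$$
The function $\Theta_\eta/h$ is holomorphic and bounded on $0\leq\re s\leq1$. By~\eqref{eq:Theta-right} and $|b+i\tau|\geq b|1+i\tau|$, its modulus at $1+i\tau$ is at most $b^{-1}(1+\tau^2)^{1/4}$. Now~\eqref{eq:Poisson} and Jensen's inequality give, for $0<\sigma<1$,
\begin{equation}\label{eq:decay}
|\Theta_\eta(\sigma+i\tau)|\leq w(\tau):=|h(\sigma+i\tau)|\;b^{-\sigma}\big(\tfrac43+\tau^2\big)^{\sigma/4}.
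\end{equation}
The function $w$ decreases with $|\tau|$. Indeed, the derivative of $4\log w$ with respect to $\tau^2$ is
$$\frac1{(b+\sigma)^2+\tau^2}+\frac\sigma{4/3+\tau^2}-\frac2{\sigma^2+\tau^2}<0.$$
The probability density $\mu$ is bounded by $1/(2T)$, where $T:=\cot(\pi/(2\ell))$. From~\eqref{eq:Gram} and~\eqref{eq:decay} we conclude that
\begin{equation}\label{eq:Lambda}
\Lambda\leq\frac1T\int_0^Tw(\tau)\,d\tau.
\end{equation}

\smallskip
\noindent\emph{Step 5. Choice of $\sigma$.}
First take $\sigma=1$. Then $\ell=m$, and $\Lambda\leq1$ by~\eqref{eq:Gram} and~\eqref{eq:Theta-right}. Thus~\eqref{eq:ratio} proves~\eqref{eq:goal} with the constant
$$\frac{\sqrt{13}}3\,\frac{\beta(2m-1)}{\beta(m)^2}\leq\frac{\sqrt{13\pi}}3\,\frac m{\sqrt{4m-3}}.$$
On $[1,13]$ the right side is largest at $m=13$, where it is less than $3.96$.

For $m\geq13$ take $\sigma=1/m<b/4$. Then $m-1/2\leq\ell\leq m$. Since $1-u^2/2\leq u\cot u\leq1$ on $(0,\pi/2)$, the number $\ell':=T/b$ satisfies $0.99\,\ell\leq\ell'\leq\ell$, and $\ell'/\ell\to1$ as $m\to\infty$. For $0\leq\tau\leq T$ we have $4/3+\tau^2\leq4b^4m^2$, and so
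$$w(\tau)\leq(2m)^{\frac1{2m}}|h(\sigma+i\tau)|.$$
With $r=|\sigma+i\tau|\geq\max(\sigma,\tau)$,
$$|h(\sigma+i\tau)|\leq\frac{\sqrt{b(b+r)}}r\leq\sqrt{\frac br}+\min\Big\{\frac br,\ \frac{b^{3/2}}{2r^{3/2}}\Big\}.$$
We integrate the last term separately over $(0,\sigma)$, $(\sigma,b/4)$ and $(b/4,\infty)$, and obtain
$$\int_0^T|h(\sigma+i\tau)|\,d\tau\leq2\sqrt{bT}+b\Big(3+\log\frac m{2\pi}\Big).$$
By~\eqref{eq:Lambda} and~\eqref{eq:ratio}, the bound~\eqref{eq:goal} holds with the constant
$$\kappa\sqrt\pi\cdot(2m)^{\frac1{2m}}\cdot\frac{2\ell}{\sqrt{\ell'(4m-3)}}\cdot\Big(1+\frac{3+\log(m/2\pi)}{2\sqrt{\ell'}}\Big).$$
This tends to $2\sqrt{\pi/3}$ as $m\to\infty$. It is at most
$$\frac{\sqrt{13\pi}}3\cdot(2m)^{\frac1{2m}}\cdot\sqrt{\frac{4m}{0.99(4m-3)}}\cdot\Big(1+\frac{3+\log(m/2\pi)}{2\sqrt{0.99(m-1/2)}}\Big).$$
Each factor is non-increasing for $m\geq13$. At $m=13$ the product is less than $2.131\cdot1.134\cdot1.036\cdot1.531<3.84$. Taking the smaller of the available constants proves~\eqref{eq:R}.\qed

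\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:dual}: the optimal constant}\label{sec:proof-main}\ \smallskip

\noindent\emph{Upper bound.}
Let $(d+1)/2<m\leq1+d/2$. By monotone convergence we may assume that $V\geq0$ is bounded and compactly supported. Put
$$A_t=e^{-it\Delta}V(t,x)e^{it\Delta},\qquad v(t)=\int_{\R^d}V(t,x)^m\,dx.$$
The kernel of $e^{it\Delta}$ has constant modulus $(4\pi|t|)^{-d/2}$, so
\begin{equation}\label{eq:two-times}
\big\|A_t^{m/2}A_{t'}^{m/2}\big\|_{\gS^2}^2=\frac{v(t)\,v(t')}{(4\pi|t-t'|)^d}.
\end{equation}
Lieb's sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb} states that
$$\iint\frac{v(t)\,v(t')}{|t-t'|^\nu}\,dt\,dt'\leq\pi^\nu\beta(1-\nu)\norm v_{L^{2/(2-\nu)}(\R)}^2$$
for $0<\nu<1$. For $\nu=0$ this is an identity. We use it with $\nu=d+2-2m$. Since $2m/(2-\nu)=p'$, we obtain
$$\cQ_m(A)\leq L^\cl_{d,m}\norm V_{L^{p'}_tL^m_x}^{2m}.$$
Theorem~\ref{thm:HLS} gives $L_{d,m}\leq R_mL^\cl_{d,m}$.

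Now let $m>m_0:=1+d/2$. The map $V\mapsto\int e^{-it\Delta}Ve^{it\Delta}\,dt$ has norm at most one from $L^1_tL^\infty_x$ to the bounded operators. Complex interpolation with parameter $m_0/m$, as in~\cite{FLLS}, gives $L_{d,m}\leq L_{d,m_0}$. Since $\beta$ is decreasing, $L^\cl_{d,m}\geq4^{-d}$. By~\eqref{eq:beta3},
$$\frac{L_{d,m}}{L^\cl_{d,m}}\leq\frac4{\beta(d+1)}\leq6\sqrt{d+1}.$$

\smallskip
\noindent\emph{Lower bound.}
Let $m>(d+1)/2$. If $1/f$ is a strictly positive polynomial of degree two on $\R$, then for $s>0$
\begin{equation}\label{eq:ellipse}
\iint|t-t'|^{s-1}\big(f(t)f(t')\big)^{\frac{s+1}2}dt\,dt'=\pi^{1-s}\beta(s)\Big(\int f\Big)^{s+1}.
\end{equation}
Indeed, homogeneity and an affine change of variable reduce this to $f(t)=(1+t^2)^{-1}$, and then one substitutes $t=\tan\theta$. Consider
\begin{equation}\label{eq:trial}
V(t,x)=\frac1{1+t^2+|x|^2}.
\end{equation}
Here $v(t)=c_0(1+t^2)^{d/2-m}$ for some $c_0>0$, and $\norm V_{L^{p'}_tL^m_x}^{2m}=c_0^2\pi^{2m-d}$.

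We apply~\eqref{eq:ellipse} with $s=2m-1$ to $f(t)=V(t,x+2t\xi)$ and integrate over $(x,\xi)$. The integral of $V(t,x+2t\xi)^mV(t',x+2t'\xi)^m$ against $(2\pi)^{-d}dx\,d\xi$ equals the right side of~\eqref{eq:two-times}. Using~\eqref{eq:ellipse} again, with $s=2m-d-1$, we find that the left side of~\eqref{eq:kinetic} equals
$$\frac{\pi^{2m-2}}{\beta(2m-1)}\cdot\frac{c_0^2\,\pi^2\beta(2m-d-1)}{(4\pi)^d}=L^\cl_{d,m}\norm V_{L^{p'}_tL^m_x}^{2m}.$$

It remains to take a semi-classical limit. Let $V_\varepsilon(t,x)=V(t,\varepsilon x)$ and $B_\varepsilon=\int e^{-it\Delta}V_\varepsilon e^{it\Delta}\,dt$. Let $\varphi$ be a normalized Gaussian and $\varphi_{x,\xi}(z)=e^{i\xi\cdot z}\varphi(z-x)$. These coherent states resolve the identity with respect to $(2\pi)^{-d}dx\,d\xi$. We apply Jensen's inequality in each of them and rescale $(x,\xi)$ by $\varepsilon$, which gives
$$\varepsilon^{2d}\tr B_\varepsilon^{2m}\geq\iint\Big(\iint V(t,x+2t\xi+\varepsilon z)\,|e^{it\Delta}\varphi(z)|^2\,dz\,dt\Big)^{2m}\frac{dx\,d\xi}{(2\pi)^d}.$$
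By~\eqref{eq:dual}, the left side is at most $L_{d,m}\norm V^{2m}_{L^{p'}_tL^m_x}$. Fatou's lemma, as $\varepsilon\to0$, gives $L_{d,m}\geq L^\cl_{d,m}$.

This proves Theorem~\ref{thm:dual}. Theorem~\ref{thm:main} follows by taking roots of order $2m>d+1$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}: the sharp version}
By approximation we may assume that $A$ is a non-zero step function. Put $X_t=(G^{-1/2}A_t^mG^{-1/2})^{1/m}$, so that the integrand in~\eqref{eq:sharp} is $\tr(G^2X_t)$. The inequality is homogeneous in $G$ and in $A$ separately, so we may normalize
$$\norm G_{\gS^2}=1,\qquad\int\tr(G^2X_t)\,d\lambda(t)=1.$$
With $a=(s+1)/2$, let $f_s(t)=G^{1/2}X_t^aG^{1/2}$ and
$$\Psi(s):=\frac1{\beta(s)}\iint|t-t'|^{s-1}\tr\big(f_s(t)f_s(t')\big)\,d\lambda\,d\lambda.$$
Let $n=2m-1>1$. Then $f_n(t)=A_t^m$ and $\Psi(n)=\pi^{-2m}\cQ_m(A)$, so we must prove that $\Psi(n)\geq1$.

The Cauchy--Schwarz inequality gives
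$$\Psi(1)=\Big\|\int f_1\,d\lambda\Big\|_{\gS^2}^2\geq\Big(\int\tr(Gf_1)\,d\lambda\Big)^2=1.$$
For $\re s=0$ it also gives $\norm{f_s(t)}_{\gS^2}^2=\tr(X_t^aGX_t^{\bar a}G)\leq\tr(G^2X_t)$. By Lemma~\ref{lem:unitary}, $|\Psi|\leq1$ on the imaginary axis. Consider
$$I:=\frac1{2\pi i}\int_{\re s=n+1}\frac{2n(n^2-1)\,\Psi(s)}{(s^2-1)(s^2-n^2)}\,ds.$$
Moving the contour to the imaginary axis, we cross the poles at $n$ and $1$ and find
$$I=\Psi(n)-n\Psi(1)+\int_\R\frac{n(n^2-1)\,\Psi(iy)}{\pi(1+y^2)(n^2+y^2)}\,dy.$$
The weight in the last integral has total mass $n-1$. If $I\geq0$, it follows that $\Psi(n)\geq n-(n-1)=1$.

To prove that $I\geq0$, we expand $X_t$ and $X_{t'}$ in spectral projections $P,P'$ with eigenvalues $x,x'>0$. Since $\tr(GPGP')\geq0$, we have
$$\beta(s)\Psi(s)=\int_0^\infty\omega^{s-1}\,d\varrho(\omega),$$
where $\varrho$ is a finite positive measure of bounded support in the variable $\omega=|t-t'|\sqrt{xx'}$. By~\eqref{eq:recursion},
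$$\frac1{\beta(s)(s^2-1)(s^2-n^2)}=\frac{\beta(s-1)}b\cdot\frac1{s+1}\cdot\frac1{s+n}\cdot\frac1{s-n}.$$
For $\re s>n$, each of the four factors is the Laplace transform of a positive measure on $[0,\infty)$. Their product is integrable on vertical lines, so it is the Laplace transform of a continuous function $k\geq0$ that vanishes on $(-\infty,0]$. Fubini's theorem and Laplace inversion give
$$I=2n(n^2-1)\int_0^\infty\frac{k(\log\omega)}{\omega}\,d\varrho(\omega)\geq0.$$
This proves~\eqref{eq:sharp}.

By~\eqref{eq:ellipse}, truncations of the scalar function $A_t=(1+t^2)^{-1}$ show that the constant is optimal. For the last assertion, restrict to the range of $\int A_t\,dt$ and take $G=(\int A_t\,dt)^m$. Then $G\,\#_{1/m}\,A_t^m=G^{1-1/m}A_t$, and~\eqref{eq:sharp} becomes~\eqref{eq:HLS} with constant one.\qed

\subsection{Proof of Theorem~\ref{thm:wave}: the wave operator}
The usual Strichartz estimates show that $\cW_V(t,t_0)$ depends continuously on $V\in L^{p'}_tL^m_x$ in operator norm, see~\cite{Yajima}. Since Schatten norms are lower semi-continuous, we may assume that $V$ is bounded. By time translation and time reversal, we may assume that $t_0=0<t$. Put
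$$A_\tau=e^{-i\tau\Delta}|V(\tau,x)|e^{i\tau\Delta},\qquad J_\tau=e^{-i\tau\Delta}\operatorname{sgn}V(\tau,x)\,e^{i\tau\Delta}.$$
Let $\mathfrak K=L^2((0,t);L^2(\R^d))$ and let $J$ be the contraction on $\mathfrak K$ given by multiplication by $J_\tau$. Define $Z:L^2(\R^d)\to\mathfrak K$ and $K:\mathfrak K\to\mathfrak K$ by
$$(Zu)(\tau)=A_\tau^{1/2}u,\qquad(Kg)(\tau)=A_\tau^{1/2}\int_0^\tau A_{\tau'}^{1/2}g(\tau')\,d\tau'.$$
With $r=2m$, we have
$$M:=\norm{ZZ^*}_{\gS^r}=\norm{Z^*Z}_{\gS^r}\leq C_{d,q}\norm V_{L^{p'}_tL^m_x}.$$
The operator $K$ is the triangular truncation of $ZZ^*$ with respect to time. Triangular truncation is bounded on $\gS^r$ for $2\leq r<\infty$, with norm at most $c_1r$ for an absolute constant $c_1$~\cite[Chap.~III]{GK}. Hence $\norm K_{\gS^r}\leq c_1rM$.

The Volterra operator $KJ$ has spectral radius zero, and Duhamel's formula reads
$$\cW_V(t,0)-1=-iZ^*J(1+iKJ)^{-1}Z.$$
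Let $N\leq2^r\norm K_{\gS^r}^r$ be the number of singular values of $K$ that exceed $1/2$. Write $K=K_0+K_1$, where $K_0$ has rank $N$ and $\norm{K_1}\leq1/2$. By the resolvent identity, $\cW_V(t,0)-1$ differs from
$$Y:=-iZ^*J(1+iK_1J)^{-1}Z$$
by an operator of rank at most $N$. H\"older's inequality gives $\norm Y_{\gS^r}\leq2M$. Since $\cW_V(t,0)$ is unitary, the first $N$ singular values of $\cW_V(t,0)-1$ are at most $2$. The remaining ones are dominated by those of $Y$. Therefore
$$\norm{\cW_V(t,0)-1}_{\gS^r}^r\leq2^rN+\norm Y_{\gS^r}^r\leq\big((4c_1r)^r+2^r\big)M^r.$$
By Theorem~\ref{thm:main}, $C_{d,q}$ is at most an absolute constant times $C^\cl_{d,q}$, which concludes the proof.\qed

\end{document}
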